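\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable and holomorphic regular maps]{On stably $k$-regular maps and holomorphic $k$-regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
We show that for fixed $d\ge 3$, the least $n$ for which some smooth map $\R^d\to\R^n$ is $k$-regular and stays so under small perturbations is $(d+1)k-o(k)$. This exceeds every bound that equivariant maps from configuration spaces can give. We also show that every holomorphic $k$-regular map from an open subset of $\C^d$ needs at least $d(k-1)+1$ coordinates. For holomorphic maps this is the lower bound conjectured by Buczy\'nski, Januszkiewicz, Jelisiejew, and Micha{\l}ek, and it is sharp when $d\le 2$ or $k\le 9$.
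\end{abstract}

\maketitle

\section{Introduction}

Our main theorem solves the stable form of Borsuk's problem on $k$-regular maps, to first order, in every dimension $d\ge 3$.

\begin{theorem}\label{thm:main}
Let $d\ge 3$, and let $s(d,k)$ be the least $n$ for which there is a stably $k$-regular map $\R^d\to\R^n$. There is a constant $C_d$ such that for all $k\ge 2$,
\[
(d+1)k-C_d\,k^{1-1/d}\log k\ \le\ s(d,k)\ \le\ (d+1)(k-1).
\]
\end{theorem}

Here a map is \emph{$k$-regular} if it sends any $k$ distinct points to linearly independent vectors. A smooth map is \emph{stably $k$-regular} if all maps in some Whitney $C^\infty$-neighborhood of it are $k$-regular. For $k=2$ this is, in essence, the step from injective maps to injective immersions. The upper bound is attained by the maps of \cite{BJJM}; the lower bound is new. As a special case:

\begin{corollary}
$s(3,k)=4k-O(k^{2/3}\log k)$.
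\end{corollary}

The best previous lower bound in this case was about $2k$. We derive Theorem~\ref{thm:main} from the following statement, which makes no stability assumption.

\begin{theorem}\label{thm:jets}
Let $d\ge 3$ and $L\ge 2$. Let $f\colon\R^d\to\R^n$ be a smooth map whose partial derivatives of orders $0,\dots,L$ at a point $p$ span $\R^n$. Then every neighborhood of $p$ contains a set of at most
\[
\frac{n}{d+1}+C'_d\,L^{d-1}\log L
\]
points whose images are linearly dependent. The constant $C'_d$ depends only on $d$.
\end{theorem}

When $k$ is even and fixed, the upper bound of Theorem~\ref{thm:main} is again correct to first order, for infinitely many $d$.

\begin{theorem}\label{thm:fixedk}
Let $k\ge 4$ be even and let $d=2^t+k/2-1$, where $2^t\ge k/2$. Then $s(d,k)\ge d(k-1)+1-\binom{k-2}{2}$.
\end{theorem}

For holomorphic maps, with linear independence taken over $\C$, we obtain a bound for all $d$ and $k$, again without assuming stability.

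\begin{theorem}\label{thm:hol}
Let $U\subset\C^d$ be open and nonempty. If $f\colon U\to\C^n$ is holomorphic and $k$-regular, then $n\ge d(k-1)+1$.
\end{theorem}

\begin{corollary}\label{cor:hol}
If $d\le 2$ or $k\le 9$, then a ball in $\C^d$ admits a holomorphic $k$-regular map to $\C^n$ if and only if $n\ge d(k-1)+1$.
\end{corollary}

All the proofs concern one test function, which forms linear combinations of values of $f$. Zeros of such a function are usually forced by a Borsuk--Ulam type theorem, as in the work of Frick and Harrison \cite{FH}. For Theorem~\ref{thm:jets} we instead construct a zero for a map given by monomials. The zero is transverse, so it survives when $f$ is degenerated to that map. Section~\ref{sec:geometry} describes the geometry behind the construction.

We do not determine the optimal dimension for merely continuous maps, and stability cannot simply be dropped from Theorem~\ref{thm:main}: for $d=4$ unstable maps do better. This example and the earlier literature are discussed in Section~\ref{sec:context}.

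\section{The test function and the proofs of the theorems}

Write $F_r(U)$ for the space of ordered $r$-tuples of distinct points of $U$. For a smooth map $f\colon U\to\R^n$ on an open set $U\subset\R^d$, define
\[
\varphi_f\colon F_r(U)\times(\R\setminus\{0\})^r\to\R^n,\qquad
\varphi_f(x_1,\dots,x_r,c_1,\dots,c_r)=\sum_{i=1}^r c_if(x_i).
\]
If $f$ is $k$-regular and $1\le r\le k$, then $\varphi_f$ has no zero. A zero is \emph{transverse} if the derivative of $\varphi_f$ there is surjective, and we call $r$ its \emph{length}. The image of the derivative is spanned by the vectors $f(x_i)$ and $\partial_jf(x_i)$. So a zero is transverse exactly when no nontrivial linear combination of the coordinates of $f$ has a \emph{double zero} at every $x_i$, that is, vanishes there together with its gradient. By the implicit function theorem, if a map has a transverse zero, then every sufficiently $C^1$-close map has a transverse zero nearby.

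Let $\N=\{0,1,2,\dots\}$. For a finite set $A\subset\N^d$, consider the monomial map
\[
m_A\colon(0,\infty)^d\to\R^A,\qquad m_A(x)=(x^a)_{a\in A}.
\]
Let $\kappa(A)$ be the least length of a transverse zero of $\varphi_{m_A}$, and put $\kappa(\emptyset)=0$. Counting dimensions gives $\kappa(A)\ge|A|/(d+1)$. We will show that this is nearly an equality for the sets that we need. The first step is that $A$ can be treated in pieces.

\begin{lemma}\label{lem:cut}
The number $\kappa(A)$ is invariant under translation of $A$ and does not increase on passing to a subset. If $A'=\{a\in A\mid a_j\le h\}$ for some index $j$ and integer $h$, and $A''=A\setminus A'$, then $\kappa(A)\le\kappa(A')+\kappa(A'')$.
\end{lemma}

\begin{proof}
A translation by $b$ is absorbed by the change of variables $c_i\mapsto c_ix_i^b$. Passing to a subset composes the test function with a linear surjection.

For the last claim, let $(x,c)$ and $(y,e)$ denote the variables of the test functions of $A'$ and $A''$, ranging over small neighborhoods of transverse zeros of least length. Let $\tau_\eps$ multiply the $j$th coordinate of a point by $\eps$. Evaluate $\varphi_{m_A}$ at the points $\tau_\eps x_i$ with weights $\eps^{-h-1/2}c_i$, together with the points $\tau_{1/\eps}y_l$ with weights $\eps^{h+1/2}e_l$. For small $\eps>0$ all these points are distinct. The component indexed by $a$ is
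\[
\eps^{u}\sum_i c_ix_i^a+\eps^{-u}\sum_l e_ly_l^a,\qquad u=a_j-h-\tfrac12,
\]
where $u<0$ on $A'$ and $u>0$ on $A''$. Multiply this component by $\eps^{|u|}$. As $\eps\to0$, the resulting map converges in $C^1$ to $(\varphi_{m_{A'}}(x,c),\varphi_{m_{A''}}(y,e))$. The limit has a transverse zero, and hence so does $\varphi_{m_A}$.
\end{proof}

Our pieces will be boxes with side ratios $(q_1,\dots,q_d)=(2,\dots,2,d+1)$. We write $\deg_j$ for the degree in the $j$th variable. We will use Euler's identity: for distinct numbers $t_1,\dots,t_m$,
\begin{equation}\label{eq:euler}
\sum_{i=1}^m\frac{t_i^{\,a}}{\prod_{l\ne i}(t_i-t_l)}=
\begin{cases}0&\text{if }0\le a\le m-2,\\ 1&\text{if }a=m-1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:seed}
Let $d\ge3$. There are distinct points $y_u\in\R^d$ and nonzero weights $e_u$, indexed by $u\in\{0,1\}^{d-1}$, such that for every polynomial $G$:
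\begin{enumerate}
\item[(i)] if $\deg_jG\le q_j-1$ for all $j$ and $G$ has a double zero at every $y_u$, then $G=0$;
\item[(ii)] if $\deg_jG\le q_j-2$ for all $j$, then $\sum_ue_uG(y_u)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct real numbers $v_u$, and put $y_u=(u,v_u)$ and $e_u=\prod_{u'\ne u}(v_u-v_{u'})^{-1}$.

In (i), the polynomial $G_u(t)=G(u,t)$ has degree at most $d$ and a double zero at $v_u$. Let $u'$ be one of the $d-1$ vertices of the cube adjacent to $u$. The function $G(\cdot,v_{u'})$ is affine on the line through $u$ and $u'$ and has a double zero at $u'$, so $G_u(v_{u'})=0$. Thus $G_u$ has $d+1$ zeros with multiplicity, and it vanishes identically. Since $G$ is affine in each of the first $d-1$ variables, $G=0$.

In (ii), $G$ is a polynomial in the last variable alone, of degree at most $d-1$. For $d\ge3$ we have $d-1\le2^{d-1}-2$, so \eqref{eq:euler} applies.
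\end{proof}

This small configuration loses one degree in each variable between (i) and (ii). Pulling it back along a covering multiplies all degrees but keeps the loss equal to one.

\begin{lemma}\label{lem:box}
Let $d\ge3$ and $m\ge1$, and let $B=\{a\in\N^d\mid a_j\le q_jm-2\text{ for all }j\}$. Then $\kappa(B)\le2^{d-1}m^d$.
\end{lemma}

\begin{proof}
Let $p(t)=M(t-1)\cdots(t-m)$, with $M$ so large that $p-v$ has $m$ distinct positive roots whenever $v$ is a coordinate of some $y_u$. Let $P\colon\R^d\to\R^d$ apply $p$ to each coordinate. The set $Z=\bigcup_uP^{-1}(y_u)$ consists of $2^{d-1}m^d$ points of $(0,\infty)^d$. Give $z\in P^{-1}(y_u)$ the weight $c_z=e_u/\prod_jp'(z_j)$.

The polynomials $t^ap(t)^b$, for $0\le a<m$ and $b\ge0$, have each degree $a+mb$ exactly once. Hence any polynomial $F$ with $\deg_jF\le q_jm-2$ for all $j$ can be written as
\begin{equation}\label{eq:expand}
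F(x)=\sum_{a\in\{0,\dots,m-1\}^d}x^a\,F_a(P(x)),
\end{equation}
where $\deg_jF_a\le q_j-1$, and where the coefficient $F_\omega$ of $\omega=(m-1,\dots,m-1)$ satisfies $\deg_jF_\omega\le q_j-2$. Applying \eqref{eq:euler} in each variable and then Lemma~\ref{lem:seed}(ii), we get
\[
\sum_{z\in Z}c_zF(z)=M^{-d}\sum_ue_uF_\omega(y_u)=0.
\]
So we have found a zero of $\varphi_{m_B}$.

To check transversality, suppose that $F$ has a double zero at every point of $Z$. Near $y_u$ the map $P$ has $m^d$ smooth local inverses $\sigma$, and \eqref{eq:expand} gives
\[
F(\sigma(y))=\sum_a\sigma(y)^aF_a(y).
\]
The square matrix $(\sigma(y)^a)_{\sigma,a}$ depends smoothly on $y$. It is a tensor product of Vandermonde matrices and is therefore invertible. Each $F\circ\sigma$ has a double zero at $y_u$, so each $F_a$ does as well. This holds for all $u$, so $F_a=0$ by Lemma~\ref{lem:seed}(i), and $F=0$.
\end{proof}

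Call $A\subset\N^d$ a \emph{lower set} if with each of its elements it contains all elements of $\N^d$ that are coordinatewise smaller or equal.

\begin{lemma}\label{lem:lower}
Let $d\ge3$ and $L\ge2$, and let $A\subset\{0,\dots,L\}^d$ be a lower set. Then $\kappa(A)\le|A|/(d+1)+C'_d\,L^{d-1}\log L$.
\end{lemma}

\begin{proof}
The \emph{brick} of level $l\ge0$ and index $w\in\N^d$ is the set
\[
R=\{a\in\N^d\mid 2^lq_jw_j\le a_j<2^lq_j(w_j+1)\text{ for all }j\}.
\]
It has $(d+1)2^{d-1}2^{ld}$ elements, and a translate of it lies in the box of Lemma~\ref{lem:box} for $m=2^l+1$. Therefore
\begin{equation}\label{eq:brick}
\kappa(R)\le2^{d-1}(2^l+1)^d\le\frac{|R|}{d+1}+4^d\,2^{l(d-1)}.
\end{equation}

Let $J$ be the least integer with $2^J\ge L$, so that $A$ lies in the brick of level $J$ and index $0$. Call a brick \emph{mixed} if it meets $A$ but is not contained in $A$. Starting from the brick of level $J$, cut every mixed brick of positive level into the $2^d$ bricks of the next lower level, and repeat until none is left. All cuts are of the kind allowed in Lemma~\ref{lem:cut}, so $\kappa(A)\le\sum\kappa(A\cap R)$, summed over the final bricks $R$. For a final brick of level $l$ we have
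\[
\kappa(A\cap R)\le\frac{|A\cap R|}{d+1}+4^d\,2^{l(d-1)}.
\]
Indeed, either $R$ misses $A$, or $R\subset A$ and \eqref{eq:brick} applies, or $l=0$ and $\kappa(R)\le2^{2d-1}$.

It remains to count the final bricks. Suppose that a brick of index $w+i(1,\dots,1)$ with $i\ge1$ meets $A$. Since $A$ is a lower set, it contains the brick of the same level with index $w$. So each diagonal line of indices carries at most one mixed brick, and there are at most $d\,2^{(J-l)(d-1)}$ mixed bricks of level $l$. Every final brick of level $l<J$ comes from a mixed brick of level $l+1$. Hence there are at most $2d\,2^{(J-l)(d-1)}$ final bricks of level $l$, a bound that also holds for $l=J$. Summing over $l$ gives
\[
\kappa(A)\le\frac{|A|}{d+1}+2d\,4^d(J+1)\,2^{J(d-1)},
\]
and $2^J<2L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
Choose $w_1,\dots,w_d\in[1,1+\frac1{L+1})$ linearly independent over $\Q$. Order $\N^d$ totally by setting $a\prec b$ if $w\cdot a<w\cdot b$. If $|a|\le L$ and $|b|>|a|$, then $w\cdot a<|a|+1\le w\cdot b$. So $T=\{a\mid|a|\le L\}$ is an initial segment of this order. For $x\in\R^d$ let
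\[
A(x)=\{a\in T\mid\partial^af(x)\text{ is not in the span of the }\partial^bf(x)\text{ with }b\prec a\}.
\]
For $x$ near $p$, the vectors $\partial^af(x)$ with $a\in A(x)$ form a basis of $\R^n$. The set $A(x)$ is determined by finitely many ranks, each lower semicontinuous in $x$, so it is locally constant on a dense open set. After moving $p$ slightly within the given neighborhood, we may assume that $A(x)=A$ for all $x$ near $p$. Note that $|A|=n$.

We claim that $A$ is a lower set. If $a\in T\setminus A$, then near $p$ we have $\partial^af=\sum g_b\,\partial^bf$ with smooth functions $g_b$, summed over the $b\in A$ with $b\prec a$. Differentiating by $x_j$ expresses the derivative indexed by $a+\mathbf e_j$ through earlier ones, where $\mathbf e_j$ is the $j$th unit vector. So $a+\mathbf e_j\notin A$. The same conclusion is clear for $a\notin T$, and the claim follows.

Now take $p$ as the origin, and use the vectors $\partial^af(0)/a!$, $a\in A$, as a basis of $\R^n$. By Taylor's theorem the coordinates of $f$ have the form
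\[
f_a(x)=x^a+\sum_{b\in T,\ b\succ a}\gamma_{ab}\,x^b+\sum_{|b|=L+1}x^bR_{ab}(x),
\]
with constants $\gamma_{ab}$ and smooth functions $R_{ab}$. Every $b$ that occurs has $w\cdot b>w\cdot a$. Hence
\[
\eps^{-w\cdot a}f_a(\eps^{w_1}x_1,\dots,\eps^{w_d}x_d)\longrightarrow x^a\qquad(\eps\to0)
\]
in $C^1$ on compact sets. The test function of the limit $m_A$ has a transverse zero of length $\kappa(A)$. So for small $\eps$, the test function $\varphi_f$ has a zero of the same length, with all its points as close to $p$ as we like. Lemma~\ref{lem:lower} completes the proof.
\end{proof}

For the upper bound we follow \cite{BJJM} and add the observation that the resulting maps are stable. Let $\mathcal P$ be the space of polynomials on $\R^d$ of degree at most $k-1$, and let $\delta_x\in\mathcal P^*$ be evaluation at $x$. Evaluations at $k$ distinct points are linearly independent. Let $S_x\subset\mathcal P^*$ be the set of all limits of functionals $\sum_{i=1}^kc_i\delta_{x_i}$, as the distinct points $x_i$ tend to $x$ and the real weights $c_i$ vary freely. This is a closed semialgebraic cone.

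\begin{lemma}\label{lem:upper}
For $k\ge2$ we have $s(d,k)\le\dim S_0\le(d+1)(k-1)$.
\end{lemma}

\begin{proof}
The set $\Gamma$ of tuples $(x_1,\dots,x_k,\sum c_i\delta_{x_i})$ with distinct $x_i$ is semialgebraic of dimension $(d+1)k$. So $\overline\Gamma\setminus\Gamma$ has smaller dimension \cite[Section~2.8]{BCR}. It contains all tuples $(x,\dots,x,\lambda)$ with $\lambda\in S_x$. Translation identifies $S_x$ with $S_0$, so $d+\dim S_0\le(d+1)k-1$. This is the second inequality.

Let $n=\dim S_0$. The kernel of a generic linear map $\pi\colon\mathcal P^*\to\R^n$ meets the cone $S_0$ only in $0$. Put $f(x)=\pi(\delta_x)$. By compactness of the unit sphere in $\mathcal P^*$, there are an open ball $U$ about the origin and a constant $\eta>0$ such that $|\mu(f)|\ge\eta\|\mu\|_{\mathcal P^*}$ for all $\mu=\sum_{i=1}^kc_i\delta_{x_i}$ with distinct $x_i\in U$.

By Kergin interpolation \cite{Kergin,MM}, a smooth function $g$ on $U$ agrees at $x_1,\dots,x_k$ with an element of $\mathcal P$ of norm at most $C\|g\|_{C^{k-1}(U)}$, where $C$ is independent of $g$ and of the points. So $|\mu(g)|\le C\|g\|_{C^{k-1}(U)}\|\mu\|_{\mathcal P^*}$. It follows that $f+g$ is $k$-regular on $U$ for every $g\colon U\to\R^n$ of sufficiently small $C^{k-1}$-norm. Composing with a diffeomorphism $\R^d\to U$ gives a stably $k$-regular map.
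\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, let $f\colon\R^d\to\R^n$ be stably $k$-regular with $n=s(d,k)\le(d+1)k$. Put $L=\lceil d\,((d+1)k)^{1/d}\rceil$, so that $\binom{L+d}{d}\ge(L/d)^d\ge n$. Add to $f$ a small generic polynomial map of degree $L$, multiplied by a fixed compactly supported function that equals $1$ near the origin. The new map is still $k$-regular, and its derivatives of order at most $L$ at the origin span $\R^n$. Theorem~\ref{thm:jets} gives $k<n/(d+1)+C'_d\,L^{d-1}\log L$, which is the claimed bound.
\end{proof}

For Theorem~\ref{thm:fixedk} it is enough to look at second derivatives.

\begin{proof}[Proof of Theorem~\ref{thm:fixedk}]
Put $\rho=k-2$ and $q=d-\rho$, so that $q\ge1$ and $\rho+2q=2^{t+1}$. By the formula of Harris and Tu \cite{HT}, the variety of complex symmetric $d\times d$ matrices of rank at most $\rho$, which has dimension $\rho d-\binom\rho2$, has degree
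\[
\prod_{1\le i\le j\le q}\frac{\rho+i+j-1}{i+j-1}.
\]
The substitution $(i,j)\mapsto(q+1-j,q+1-i)$ shows that the numerators are the numbers $2^{t+1}-m$, where $m$ runs through the denominators. Since $0<m<2^{t+1}$, the degree is odd, as was found in \cite{FFL}.

The triples $(c,v,Q)$ consisting of a scalar $c$, a vector $v$, and such a matrix $Q$ therefore form a cone of odd degree and of dimension $N=d(k-1)+1-\binom{k-2}{2}$. A generic real linear subspace of codimension $N-1$ meets this cone in an odd number of lines, and one of these is real. By compactness, every real linear subspace of codimension less than $N$ contains a nonzero real triple of the cone.

Suppose that $f\colon\R^d\to\R^n$ is smooth and $n<N$. Then there is a nonzero real triple $(c,v,Q)$ such that the functional
\[
\lambda(g)=c\,g(0)+\partial_vg(0)+\tfrac12\sum_{i,j}Q_{ij}\,\partial_i\partial_jg(0)
\]
satisfies $\lambda(f)=0$. Write $Q=Q_+-Q_-$ with positive semidefinite matrices whose ranks add up to the rank of $Q$. Choose probability measures $\nu_\pm$ with mean zero and second moment matrix $Q_\pm$, supported on $\operatorname{rank}Q_\pm+1$ points; the uniform measure on the vertices of a suitable simplex will do. The functional
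\[
\mu_\eps(g)=\eps^{-2}\Big((1+c\eps^2)\int g(\eps x+\eps^2v)\,d\nu_+(x)-\int g(\eps x)\,d\nu_-(x)\Big)
\]
is a combination of at most $k$ point evaluations, and $\mu_\eps(g)\to\lambda(g)$ for every smooth $g$ as $\eps\to0$. Fix a compactly supported smooth $g$ with $\lambda(g)=1$. The maps $f_\eps=f-g\cdot\mu_\eps(f)/\mu_\eps(g)$ converge to $f$ in the Whitney topology. They satisfy $\mu_\eps(f_\eps)=0$ while $\mu_\eps\ne0$, so they are not $k$-regular. Hence $f$ is not stably $k$-regular.
\end{proof}

In the holomorphic case we extend the test function to tuples in which points coincide or weights vanish. Its zero set is then known, and we show that this set cannot be cut out by few equations. Homology is taken with rational coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
We may assume that $U$ is a ball centered at the origin. Fix $x_1=0$, and let $X=U^{k-1}\times\C^k$ have coordinates $(x_2,\dots,x_k,c_1,\dots,c_k)$. This is a contractible Stein manifold of complex dimension $m=d(k-1)+k$. Let $W\subset X$ be the zero set of the holomorphic map $\varphi=\sum_{i=1}^kc_if(x_i)$.

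Each point of $X$ determines a partition of $\{1,\dots,k\}$ that records which of the $x_i$ coincide. Since $f$ is $k$-regular, the point lies in $W$ exactly when the $c_i$ sum to zero over every block. So a partition with $j$ blocks contributes to $W$ a stratum homeomorphic to
\[
F_{j-1}(U\setminus\{0\})\times\C^{k-j}.
\]
The first factor is an oriented manifold of real dimension $2d(j-1)$, with Poincar\'e polynomial $\prod_{i=1}^{j-1}(1+i\,t^{2d-1})$; see \cite{FaHu}. By Poincar\'e duality, the lowest degree in which the stratum has nonzero cohomology with compact supports is $(j-1)+2(k-j)=2k-j-1$.

Let $W'$ be the union of the strata with $j<k$. It is closed in $W$ and is filtered by closed subsets according to the number of blocks. Hence $H^i_c(W')=0$ for $i\le k-1$. The remaining stratum has $H_c^{k-1}(W\setminus W')\ne0$, so the long exact sequence gives $H_c^{k-1}(W)\ne0$. By duality in $X$,
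\[
\widetilde H_{2m-k}(X\setminus W)\cong H_{2m-k+1}(X,X\setminus W)\cong H^{k-1}_c(W)\ne0.
\]

On the other hand, $X\setminus W$ is covered by the $n$ open sets on which one coordinate of $\varphi$ is nonzero. All intersections of these sets are Stein manifolds of dimension $m$, and so have no homology above degree $m$ \cite{AF}. By Mayer--Vietoris, $X\setminus W$ has no homology above degree $m+n-1$. Thus $2m-k\le m+n-1$, that is, $n\ge d(k-1)+1$.
\end{proof}

Corollary~\ref{cor:hol} follows, since for $d\le2$ or $k\le9$ there are polynomial $k$-regular maps from a small ball in $\C^d$ to $\C^{d(k-1)+1}$ \cite[Theorem~1.2 and Section~1.3]{BJJM}.

\section{Context and history: Borsuk's problem}\label{sec:context}

Borsuk \cite{Borsuk} asked for the least dimension $n(d,k)$ of the target of a continuous $k$-regular map on $\R^d$. Equivalently, $n(d,k)$ is the least dimension of a space of continuous functions that can interpolate arbitrary data at any $k$ points. Clearly $n(d,k)\le s(d,k)$. The stable version is the relevant one when the functions are known only approximately. Vassiliev \cite{Vassiliev} used a similar stability condition for neighborly embeddings.

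Boltyansky, Ryzhkov, and Shashkin \cite{BRS} used the test function $\varphi_f$ to prove $n(d,2k)\ge(d+1)k$. This is half of the bound in Theorem~\ref{thm:main}. Later work has mostly relied on the criterion of Cohen and Handel \cite{CH}: a $k$-regular map gives an $S_k$-equivariant map from $F_k(\R^d)$ to the Stiefel manifold $V_k(\R^n)$. Let $\alpha(k)$ be the number of ones in the binary expansion of $k$. Chisholm \cite{Chisholm} proved
\begin{equation}\label{eq:chisholm}
n(d,k)\ge d(k-\alpha(k))+\alpha(k)\qquad\text{if $d$ is a power of $2$.}
\end{equation}
For general $d$, the bound of Blagojevi\'c, Cohen, Crabb, L\"uck, and Ziegler \cite[Theorem~6.16]{BCCLZ} is $2^{\lfloor\log_2d\rfloor}k-O_d(\log k)$. Frick and Harrison \cite{FH} recovered some of these bounds for $k=4$ with a test function built from nonsingular bilinear maps, and they asked whether their techniques give strong bounds for other $d$ and $k$.

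The Cohen--Handel criterion has a ceiling. The space $F_k(\R^d)$ has a free equivariant model of dimension $(d-1)(k-1)$, and $V_k(\R^n)$ is $(n-k-1)$-connected. So the equivariant map exists whenever $n\ge d(k-1)+1$. Theorem~\ref{thm:main} passes this ceiling by $k-o(k)$. Stiefel--Whitney classes have the lower ceiling \eqref{eq:chisholm} for every $d$, because the mod $2$ cohomology of $F_k(\R^d)/S_k$ vanishes above degree $(d-1)(k-\alpha(k))$. Theorem~\ref{thm:fixedk} passes that one by $(\alpha(k)-1)d-O(k^2)$.

The best general constructions are those of Buczy\'nski, Januszkiewicz, Jelisiejew, and Micha{\l}ek \cite{BJJM}. They project a Veronese embedding from a center that misses the \emph{areole}, the projectivization of the complex analogue of $S_0$. Their estimates of its dimension give the target dimension $(d+1)(k-1)$ in general, and $d(k-1)+1$ if $d\le2$ or $k\le9$. In particular, by Lemma~\ref{lem:upper}, Theorem~\ref{thm:main} would be false for $d\le2$.

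On this evidence they conjectured that a continuous $k$-regular map $\C^d\to\C^n$ exists if and only if $n\ge d(k-1)+1$. Theorem~\ref{thm:hol} proves the ``only if'' part for holomorphic maps. The topological bounds quoted in \cite{BJJM} give it only when $k$ is prime or when $d$ and $k$ are powers of the same prime, and Micha{\l}ek and Miller \cite{MiMi} asked for sharper results in the polynomial case. The ``if'' part cannot be reached by avoiding the areole. Indeed, the complex cone contains $S_0$, so its dimension is at least $s(d,k)$, and we obtain:

\begin{corollary}
For fixed $d\ge3$, the areole of $k$ points in $\C^d$ has dimension $(d+1)k-o(k)$.
\end{corollary}

The maps of \cite{BJJM} also show that stability matters. Take a holomorphic $k$-regular map from a ball in $\C^2$ to $\C^{2k-1}$. Shrink the ball and divide by a coordinate that does not vanish on it. The result is a smooth map to $\R\times\C^{2k-2}$ that is $k$-regular over $\R$. So $n(4,k)\le4k-3$, with equality by \eqref{eq:chisholm} when $k$ is a power of $2$, whereas $s(4,k)=5k-o(k)$.

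Several of our tools have precedents. Transverse zeros are implicit in the proof by Blekherman and Teitler \cite{BT} that maximal rank is at most twice generic rank. Buczy\'nski and Micha{\l}ek \cite{BM} use such regular decompositions of zero to find the asymptotic maximal rank of three-way tensors. Cutting a set of exponents by hyperplanes is a standard device for secant varieties and interpolation problems \cite{Draisma,Dumnicki}; Lemma~\ref{lem:cut} records that it preserves the existence of a zero as well as the rank of the derivative. The strategy for Theorem~\ref{thm:hol}, bounding a number of equations by the cohomology of a subspace arrangement, was used for separating invariants by Dufresne and Jeffries \cite{DJ}.

\section{The geometry of the transverse zeros}\label{sec:geometry}

We end by explaining how the configuration in Lemma~\ref{lem:box} arises and why it needs three dimensions.

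Each point $x_i$ with its weight contributes $d+1$ parameters to $\varphi_f$, so one expects zeros as soon as $(d+1)r>n$. This count says nothing about whether a zero exists, since every $f$ has the trivial relations in which points cancel in pairs. The count is also wrong for the moment curve, where $r>n$ is needed.

The obstruction is a quadratic form. Suppose that $\mu=\sum_{i=1}^rc_i\delta_{x_i}$ is a transverse zero for the map given by all monomials of degree at most $2h$. No nonzero polynomial $g$ of degree at most $h$ vanishes at all the $x_i$, because $g^2$ would have double zeros there. So these polynomials embed in $\R^r$. Their image is isotropic for the nondegenerate form $\sum c_i\xi_i^2$, and therefore
\[
r\ \ge\ 2\binom{h+d}{d}\ \sim\ \frac{n}{2^{d-1}},\qquad\text{where }n=\binom{2h+d}{d}\text{ and }h\to\infty.
\]
This is compatible with $r\sim n/(d+1)$ exactly when $2^{d-1}\ge d+1$, that is, when $d\ge3$. The same inequality appears in the proof of Lemma~\ref{lem:seed}(ii), which is the only place where the restriction on $d$ enters the construction.

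The construction separates the two requirements on a transverse zero. In Lemma~\ref{lem:seed} the positions of the points make the derivative surjective, with no parameter to spare. The weights are then chosen to give a relation, but only for a much smaller space of polynomials. The covering $P$ closes this gap. It replaces each point by a grid of $m^d$ points, and the weights on each grid already annihilate all but one of the $m^d$ terms in \eqref{eq:expand}. The original relation has to deal only with the last term.

It remains open whether $n(3,k)$ is asymptotic to $4k$, and whether $n(d,k)$ is asymptotic to $(d+1)k$ for fixed $d\ge5$. Theorem~\ref{thm:jets} restricts any smooth counterexample. If $n\le(d+1-\eps)k$ for a fixed $\eps>0$, then at every point the derivatives of a smooth $k$-regular map fail to span $\R^n$ until their order reaches a constant multiple of $(k/\log k)^{1/(d-1)}$. For a generic map, order $O(k^{1/d})$ suffices. Such a map must therefore satisfy many differential equations, as the example on $\R^4=\C^2$ does by being holomorphic.

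\end{document}
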